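# A short proof of the large-system limit for min-max fair coordinated beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakhour and Hanly showed that the optimal dual variables of the min-max power beamforming problem converge, as the numbers of antennas and users grow, to the solution of a deterministic program with two variables per cell. We give a short, self-contained proof. The main observation is that the vector of *cellwise maxima* of any feasible point is asymptotically feasible for the limit program. At an optimum, the cell averages must then catch up with the cell maxima, and this forces concentration. The proof cites no random matrix theorem, and zero-forcing cells need no separate treatment.

## 1. The theorem

Fix $L\ge1$ and positive constants $\beta_k,\gamma_k,\epsilon_{jk}$ for $1\le j,k\le L$. There are $L$ base stations with $N$ antennas each. The users are partitioned into cells $I_1,\dots,I_L$ of sizes $U_k$, with $U_k/N\to\beta_k$. Write $c(i)$ for the cell of user $i$.

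The channel between user $i$ and base station $k$ is a column vector $h_{ik}\in\mathbb C^N$ with i.i.d. $\mathcal{CN}(0,\epsilon_{c(i)k})$ entries. For each $N$ these vectors are independent. The dependence between different values of $N$ is arbitrary.

**The finite program $D_N$.** Maximize $\frac1N\sum_i\lambda_i$ over $\lambda\ge0$ and $\mu\in\mathbb R_+^L$, subject to $\sum_k\mu_k\le L$ and

$$
\frac{\lambda_i}{\gamma_kN}\,h_{ik}h_{ik}^H\ \preceq\ \mu_k\,\mathrm{Id}+\frac1N\sum_{l\ne i}\lambda_l\,h_{lk}h_{lk}^H
\qquad(1\le k\le L,\ i\in I_k). \tag{1}
$$

Here $\preceq$ is the positive semidefinite order, and $l$ ranges over the users of all cells.

**The limit program $D_\infty$.** Maximize $\beta\cdot x$ over $x,\mu\in\mathbb R_+^L$, subject to $\sum_k\mu_k\le L$ and

$$
x_k\le\frac{\gamma_k}{\epsilon_{kk}\,\bar m_k}\qquad(1\le k\le L). \tag{2}
$$

If $\mu_k>0$ or $\sum_{j:\,x_j>0}\beta_j>1$, then $\bar m_k$ is the positive solution of

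$$
\frac1m=\mu_k+\sum_j\frac{\beta_j\epsilon_{jk}x_j}{1+\epsilon_{jk}x_jm}. \tag{3}
$$

Otherwise $\bar m_k=\infty$.

These are the programs $\mathcal P_{\rm dual}$ and $\mathcal P^\infty_{\rm dual}$ of [1]. We have dropped the constant factor $\sigma^2$ from both objectives and renamed the limit variables $\lambda_k$ as $x_k$. Let $V_N,V\in[0,\infty]$ be the two optimal values.

**Theorem.**

(a) *Suppose $V<\infty$. Then $D_\infty$ has a unique maximizer $(x^*,\mu^*)$. Almost surely, $D_N$ has a maximizer for all large $N$, $V_N\to V$, and every sequence of maximizers $(\lambda^N,\mu^N)$ satisfies, for each $k$,*

$$
\mu_k^N\to\mu_k^*,\qquad \max_{i\in I_k}\lambda_i^N\to x_k^*,\qquad \frac1{U_k}\sum_{i\in I_k}\bigl|\lambda_i^N-x_k^*\bigr|\to0. \tag{4}
$$

*The same holds for every sequence of feasible points with objective $V_N-o(1)$.*

(b) *If $V=\infty$, then $V_N\to\infty$ almost surely.*

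The last limit in (4) implies that the empirical distribution of the multipliers in cell $k$ converges weakly to the point mass at $x_k^*$. So (a) contains Theorem 1 of [1]. The hypothesis "if feasible" of that theorem is the condition $V<\infty$; see Section 6.

## 2. Previous work and what is new

Theorem 1 of Zakhour and Hanly [1] extends their result for two symmetric cells [2], and theirs is the only proof of it that I know. It passes to a limit point of $\mu^N$ and bounds the optimum between the solutions of two perturbed fixed-point systems, using Yates's monotonicity framework [3]. It then shows that these solutions depend continuously on the perturbation. The hard case is $\mu_k=0$, where the system can have two fixed points and the matrices in (1) can be singular. This case does occur: it includes the zero-forcing cells studied in [1].

A simpler method is known for the weighted *sum*-power problem, in which $\mu$ is fixed and positive. Sanguinetti, Couillet and Debbah [4] and Asgharimoghaddam, Tölli, Sanguinetti and Debbah [5] control the extreme ratios between the multipliers and a positive deterministic fixed point, following Couillet, Pascal and Silverstein [6]. They obtain convergence uniformly over users, for more general channels. These results do not cover the present problem, where $\mu^N$ is random and both $\mu_k^*$ and $x_k^*$ may vanish.

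The contribution here is a proof that compares the *feasible sets* of $D_N$ and $D_\infty$ through cellwise maxima. It never solves for $x$ in terms of $\mu$, and this removes most of the original argument.

| Ingredient of the proof in [1] | Here |
|---|---|
| Classification of fixed points (Appendix A) | Not needed |
| Implicit function theorem, with a separate boundary case (Appendix N) | Not needed |
| Smallest-eigenvalue bound when $\mu_k=0$ (Appendix M) | Not needed |
| Cited random matrix limit theorems (Appendix M) | Lemma 3, proved directly |
| Four-case convexity proof, uniqueness, KKT analysis (Appendices F–H) | Identity (5), Lemmas 1 and 2 |
| Perturbation argument (Appendix E) | Section 5 |

The almost sure and $\ell^1$ convergence in (4), the statement about near-maximizers, and part (b) come at no extra cost.

Several ingredients are borrowed.

- Looking at an extreme user is an idea from [3, 6]. The lower bound by cellwise constant multipliers is from [1, 2].
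- The function $G_k$ below is built from the effective interference of Tse and Hanly [7]. It appears in [1, Appendices K and N] in the fixed-point equations. We use it to describe the whole feasible set, boundary included.
- Superadditivity of the parallel sum is classical [8].
- The proof of Lemma 3 is the standard leave-one-out computation [7, 9].

## 3. The limit program in explicit form

For $a,b\ge0$ let $a:b=ab/(a+b)$, with $0:0=0$. This *parallel sum* is continuous, nondecreasing in each argument, and homogeneous of degree one. Writing $a:b=a-a^2/(a+b)$ gives

$$
\bigl((a+a'):(b+b')\bigr)-(a:b)-(a':b')=\frac{(ab'-a'b)^2}{(a+b)(a'+b')(a+b+a'+b')}. \tag{5}
$$

If $(a,b)$ or $(a',b')$ is $(0,0)$, the left side is zero. So in all cases the left side is nonnegative, and it vanishes exactly when $ab'=a'b$.

For $x\in\mathbb R_+^L$ define

$$
G_k(x)=t-\sum_j\beta_j\,(t:a_j),\qquad\text{where } a_j=\epsilon_{jk}x_j,\quad t=\frac{\epsilon_{kk}x_k}{\gamma_k}. \tag{6}
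$$

Then $G_k$ is continuous, homogeneous of degree one, and convex by (5). It is nonincreasing in $x_j$ for $j\ne k$, and it vanishes when $x_k=0$.

Given $k$, $x$ and a number $\nu\ge0$, put

$$
\psi(m)=\nu m+\sum_j\beta_j\frac{a_jm}{1+a_jm}\qquad(m\ge0).
$$

When $x_k>0$, the function $\psi$ is continuous and strictly increasing, $\psi(0)=0$, and

$$
\nu-G_k(x)=t\,\bigl(\psi(1/t)-1\bigr). \tag{7}
$$

**Lemma 1.** *For all $x,\mu\in\mathbb R_+^L$, constraint (2) is equivalent to $G_k(x)\le\mu_k$.*

*Proof.* If $x_k=0$, both hold. Let $x_k>0$ and take $\nu=\mu_k$, so that (3) reads $\psi(m)=1$. The supremum of $\psi$ is not attained. It equals $\infty$ if $\mu_k>0$, and $\sum_{j:\,x_j>0}\beta_j$ if $\mu_k=0$. Thus $\bar m_k$ is the root of $\psi=1$ when there is one, and $\bar m_k=\infty$ when $\psi<1$ everywhere. Constraint (2) says $\bar m_k\le1/t$, which in both cases means $\psi(1/t)\ge1$. Now apply (7). ∎

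From now on we use this form of the constraints.

**Lemma 2.** *If $V<\infty$, then $D_\infty$ has exactly one maximizer.*

*Proof.* The feasible set is nonempty and closed. It is bounded because $V<\infty$ and every $\beta_k>0$. So a maximizer exists.

If a feasible point has $G_k(x)<\mu_k$ for some $k$, a small increase of $x_k$ preserves all the constraints and improves the objective. Hence every maximizer has $\mu_k=G_k(x)$ for all $k$. Applied to $x=0$, $\mu=(1,\dots,1)$, the same observation shows $V>0$.

Let $(x,\mu)$ and $(x',\mu')$ be maximizers. By convexity their midpoint is also one, so $G_k(x+x')=G_k(x)+G_k(x')$ for every $k$. By (5), this forces $x_kx_j'=x_k'x_j$ for all $j,k$. Multiplying by $\beta_j$ and summing over $j$ gives $Vx_k=Vx_k'$. Thus $x=x'$, and then $\mu=\mu'$. ∎

## 4. The probabilistic input

Say that a user $i\in I_k$ *passes at $(x,\nu)$* if its constraint (1) holds when $\mu_k=\nu$ and $\lambda_l=x_{c(l)}$ for every user $l$. We need this notion only for deterministic $x$ and strictly positive $\nu$.

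**Lemma 3.** *Fix $k$, $x\in\mathbb R_+^L$ and $\nu>0$. Almost surely, for all large $N$:*

- *if $G_k(x)<\nu$, every user in $I_k$ passes at $(x,\nu)$;*
- *if $G_k(x)>\nu$, no user in $I_k$ passes at $(x,\nu)$.*

*Proof.* If $x_k=0$, then $G_k(x)=0<\nu$ and every user in $I_k$ passes. Assume $x_k>0$, and let $a_j,t,\psi$ be as in Section 3. For every user $i$, in any cell, write $h_{ik}=\sqrt{\epsilon_{c(i)k}}\,g_i$ and $b_i=a_{c(i)}$. The $g_i$ are independent standard complex Gaussian vectors. Set

$$
A=\nu\,\mathrm{Id}+\frac1N\sum_l b_lg_lg_l^H,\qquad A_i=A-\frac{b_i}Ng_ig_i^H,
$$

$$
s=\frac1N\operatorname{tr}A^{-1},\qquad q_i=\frac1Ng_i^HA_i^{-1}g_i .
$$

A user $i\in I_k$ passes exactly when $\frac tNg_ig_i^H\preceq A_i$. Conjugating by $A_i^{-1/2}$ shows that this means $q_i\le1/t$.

We first show that

$$
\max_i|q_i-s|\to0\quad\text{almost surely.} \tag{8}
$$

The matrix $A_i^{-1}$ is independent of $g_i$, and its eigenvalues $d_1,\dots,d_N$ lie in $(0,1/\nu]$. Conditionally on $A_i$, unitary invariance of $g_i$ shows that $q_i-\frac1N\operatorname{tr}A_i^{-1}$ has the law of $\frac1N\sum_r d_r(\xi_r-1)$, where the $\xi_r$ are independent exponential variables of mean one. In the expansion of its sixth moment, only the $O(N^3)$ terms in which no index appears exactly once survive. The sixth moment is therefore $O(N^{-3})$, uniformly in $i$ and $A_i$.

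By Markov's inequality and a union bound over the $O(N)$ users, for each $\eta>0$,

$$
\mathbb P\Bigl(\max_i\bigl|q_i-\tfrac1N\operatorname{tr}A_i^{-1}\bigr|>\eta\Bigr)=O(N^{-2}).
$$

Also, $A_i^{-1}-A^{-1}$ has rank at most one and lies between $0$ and $\nu^{-1}\mathrm{Id}$, so its trace lies in $[0,1/\nu]$. The Borel–Cantelli lemma now gives (8).

Next, take the normalized trace of $AA^{-1}=\mathrm{Id}$. Since $A^{-1}g_i=A_i^{-1}g_i/(1+b_iq_i)$, we get

$$
1=\nu s+\frac1N\sum_i\frac{b_iq_i}{1+b_iq_i}=\psi(s)+o(1).
$$

The last step uses (8), the limits $U_j/N\to\beta_j$, and the fact that $q\mapsto bq/(1+bq)$ is bounded and Lipschitz on $[0,\infty)$.

Because $\psi'\ge\nu>0$, it follows that $s$ tends to the root $m$ of $\psi(m)=1$. By (8), the $q_i$ tend to $m$ uniformly in $i$. Finally, (7) shows that $m<1/t$ if $G_k(x)<\nu$, and $m>1/t$ if $G_k(x)>\nu$. ∎

## 5. Proof of the theorem

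With probability one, the conclusion of Lemma 3 holds simultaneously for every $k$ and all rational $x\ge0$ and $\nu>0$. (How large $N$ must be may depend on $x$ and $\nu$.) Fix such an outcome. The rest of the proof is deterministic.

For a vector of multipliers $\lambda^N$, let $M^N\in\mathbb R_+^L$ be its vector of cellwise maxima:

$$
M_k^N=\max_{i\in I_k}\lambda_i^N .
$$

Note that (1) is preserved when $(\lambda,\mu)$ is multiplied by a positive scalar.

**Step 1: $\liminf V_N\ge V$.**

Let $(x,\mu)$ be feasible for $D_\infty$ and let $0<\delta<1$. Choose rational numbers $\nu_k$ with

$$
(1-\delta)\mu_k<\nu_k<(1-\delta)\mu_k+\delta .
$$

Then $\nu_k>0$ and $\sum_k\nu_k\le L$. By homogeneity and continuity, every rational $y\ge0$ close enough to $(1-\delta)x$ satisfies $G_k(y)<\nu_k$ for all $k$. By Lemma 3, the multipliers $\lambda_i=y_{c(i)}$ together with $(\nu_1,\dots,\nu_L)$ are feasible for $D_N$ when $N$ is large. Thus $\liminf V_N\ge\beta\cdot y$.

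Let $y\to(1-\delta)x$, then let $\delta\to0$, and take the supremum over $(x,\mu)$. This proves the claim, and with it part (b). From now on assume $V<\infty$.

**Step 2: if $(\lambda^N,\mu^N)\ge0$ satisfies (1) and $(M^N,\mu^N)\to(x,\mu)$ along a subsequence, then $G_k(x)\le\mu_k$ for all $k$.**

Suppose $G_k(x)>\mu_k$. Then $x_k>0$. Dividing $(\lambda^N,\mu^N)$ by $M_k^N$ and $(x,\mu)$ by $x_k$, we may assume $M_k^N=x_k=1$. By continuity there are rational $y$ and $\nu$ with

$$
y_k=1,\qquad y_j>x_j\ \ (j\ne k),\qquad \mu_k<\nu<G_k(y).
$$

For large $N$ in the subsequence, $\mu_k^N\le\nu$ and $\lambda_l^N\le y_{c(l)}$ for every user $l$.

Take a user $i\in I_k$ with $\lambda_i^N=1$. Raise $\mu_k^N$ to $\nu$ and each $\lambda_l^N$ to $y_{c(l)}$. In this user's constraint (1), the left side does not change and the right side can only increase. So $i$ passes at $(y,\nu)$. For large $N$ this contradicts Lemma 3, because $G_k(y)>\nu>0$.

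**Step 3: there is a constant $K$ such that, for all large $N$, every feasible point of $D_N$ has $\max_i\lambda_i\le K$.**

Otherwise there are feasible points along a subsequence with $\max_i\lambda_i^N\to\infty$. Divide each point by this maximum. Along a further subsequence, the rescaled pairs $(M^N,\mu^N)$ converge to some $(x,0)$ with $\max_kx_k=1$. Step 2 gives $G_k(x)\le0$ for all $k$. Then $(rx,0)$ is feasible for $D_\infty$ for every $r>0$, contradicting $V<\infty$.

In particular, for large $N$ the feasible set of $D_N$ is compact. It contains the origin, so a maximizer exists.

**Step 4: the averages catch up with the maxima.**

Let $(\lambda^N,\mu^N)$ be feasible for $D_N$, with objective $V_N-o(1)$. By Step 3, the sequence $(M^N,\mu^N)$ is eventually bounded. By Step 2, each of its limit points $(x,\mu)$ is feasible for $D_\infty$. Along the corresponding subsequence, Step 1 gives

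$$
V-o(1)\ \le\ \frac1N\sum_i\lambda_i^N\ \le\ \sum_k\frac{U_k}NM_k^N\ \longrightarrow\ \beta\cdot x\ \le\ V. \tag{9}
$$

So $(x,\mu)$ is a maximizer, and it equals $(x^*,\mu^*)$ by Lemma 2. Therefore $(M^N,\mu^N)\to(x^*,\mu^*)$, which gives the first two limits in (4).

Now (9) holds along the whole sequence. Hence $V_N\to V$, and

$$
\frac1N\sum_k\sum_{i\in I_k}\bigl|M_k^N-\lambda_i^N\bigr|=\sum_k\frac{U_k}NM_k^N-\frac1N\sum_i\lambda_i^N\ \longrightarrow\ 0 .
$$

Since $M_k^N\to x_k^*$ and $U_k/N\to\beta_k>0$, the last limit in (4) follows. ∎

## 6. Remarks on the hypotheses

**Feasibility.** In [1], "feasible" means that the limit program is bounded (see Lemma 8 and Section IV there). This condition is also necessary for the limiting constants to exist.

The theorem equally covers the reading in which the SINR targets are achievable in the finite system under a power budget. Suppose beamformers $w_i$ use power at most $P$ at each base station and meet the targets with noise power $\sigma^2>0$:

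$$
\sigma^2\le\frac{|h_{i,c(i)}^Hw_i|^2}{\gamma_{c(i)}}-\sum_{l\ne i}|h_{i,c(l)}^Hw_l|^2\qquad\text{for all } i.
$$

Let $(\lambda,\mu)$ be feasible for $D_N$. Multiply by $\lambda_i/N$, sum over $i$, group the terms by beamformer, and evaluate (1) on $w_i$. This gives

$$
\frac{\sigma^2}N\sum_i\lambda_i\le\sum_i\mu_{c(i)}\|w_i\|^2\le LP .
$$

So $V_N\le LP/\sigma^2$. If, with positive probability, such beamformers exist for infinitely many $N$, then $V<\infty$ by (b), and (a) applies.

**Positive gains.** Positivity of the $\epsilon_{jk}$ is implicit in [1], for instance in the condition for (3) to have a root. If some cross gains vanish, define $D_\infty$ directly by the constraints $G_k(x)\le\mu_k$. The only part of the proof that can then fail is the uniqueness in Lemma 2, so the theorem still holds whenever the maximizer is unique. Uniqueness can indeed fail: for two identical non-interfering cells with $V<\infty$, every $\mu\ge0$ with $\mu_1+\mu_2=2$ is optimal.
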